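\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\td}{\tilde{d}}

\title[Generalized Frobenius manifolds in 2 dimensions]{Generalized Frobenius manifolds: null coordinates and a short proof of the classification in 2 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bedell, Feigin, Kaminski, Proserpio and Strachan described the homogeneous Legendre fields of 2-dimensional semi-simple Frobenius manifolds by a hypergeometric equation, and so classified the semi-simple generalized Frobenius manifolds of this dimension. A short proof of their result is given. A flat metric in two dimensions is a product of two closed one-forms, and a vector field is a Legendre field exactly when it keeps both factors closed. For a homogeneous field these two conditions are the first-order factors of the hypergeometric operator. When the new charge is $1$ the factors coincide, and the explicit formula follows by adding and subtracting. The argument uses neither Darboux--Egorov theory nor the general theory of Legendre transformations, and it covers all charges at once.
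\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution $F$ of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations
\[
F_{\alpha\beta\mu}\,\eta^{\mu\nu}F_{\nu\gamma\lambda}=F_{\gamma\beta\mu}\,\eta^{\mu\nu}F_{\nu\alpha\lambda}
\]
encodes a flat metric $\eta$ and a compatible associative product $\circ$ of vector fields. Dubrovin's Frobenius manifolds \cite{Dub} have in addition a scaling symmetry and a covariantly constant unity. If the unity is allowed to be non-flat one obtains the generalized Frobenius manifolds of Liu, Qu and Zhang \cite{LQZ1}. A standard example is
\begin{equation}\label{AL}
F=\tfrac12 (t^1)^2t^2+t^1e^{t^2}+\tfrac12 (t^1)^2\log t^1\,,
\end{equation}
which comes from the Ablowitz--Ladik hierarchy \cite{BCR}. Others live on the orbit spaces of affine Weyl groups \cite{JLTZ}.

The two classes are linked by Legendre transformations, which keep the product and replace the metric by $\eta(\delta\circ X,\delta\circ Y)$. Dubrovin took the vector field $\delta$ to be flat. Strachan and Stedman \cite{SS} allowed it to be any \emph{Legendre field}, and for one 2-dimensional Frobenius manifold they reduced the homogeneous Legendre fields to a hypergeometric equation. Kaminski \cite{Kam} worked out all the 2-dimensional cases. Liu, Qu and Zhang \cite{LQZ2} observed that a generic generalized Frobenius manifold is a Legendre transform of a Frobenius manifold.

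Building on this, Bedell, Feigin, Kaminski, Proserpio and Strachan \cite{BFKPS} classified the semi-simple generalized Frobenius manifolds in two dimensions. Their main result, \cite[Theorem 4.1]{BFKPS}, expresses the homogeneous Legendre fields of the Frobenius manifold of charge $d$ through one hypergeometric equation, and gives them in closed form when the new charge $\td$ equals $1$. Their proof starts from Dubrovin's rotation coefficients and the invariance of these under Legendre transformations. It eliminates one Lam\'e coefficient to reach a second-order equation of Euler--Poisson--Darboux type, and reduces this by scaling (compare \cite{AL}). For $\td=1$ a closed-form solution is exhibited and the field is reconstructed from it, and $d=0$ is treated separately. The step from Legendre fields to the classification then uses the general theory of Legendre transformations and Dubrovin's list of prepotentials.

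The aim of this paper is to prove the same results directly from the axioms. With $w=u_1-u_2$, the metric of the Frobenius manifold and its transform by $\delta=p\,\partial_1+q\,\partial_2$ factorize in canonical coordinates as
\[
(\dd u_1+\dd u_2)\cdot w^{-d}(\dd u_1-\dd u_2)
\quad\longmapsto\quad
(p\,\dd u_1+q\,\dd u_2)\cdot w^{-d}(p\,\dd u_1-q\,\dd u_2)\,.
\]
The field $\delta$ is a Legendre field precisely when the two factors on the right are closed. Everything follows from this. For homogeneous $\delta$ the two conditions become
\[
x^{c}Df=a\,g\,,\qquad x^{1-c}Dg=a\,f\,,\qquad D=(x-1)\frac{\dd}{\dd x}+a\,.
\]
Composing them gives the hypergeometric equation, and for $\td=1$, which is $c=\frac12$, their sum and difference give the closed form. The transformed metric is visibly flat. In the other direction, factorizing the metric of a given generalized Frobenius manifold displays both $d$ and $\delta$.

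Section 2 recalls the definitions and factorizes the metric, and Section 3 restates the Legendre condition. The main theorem is proved in Section \ref{sec:can}, and the classification in Section \ref{sec:gfm}. Section 5 contains examples, and Section 6 compares the argument with earlier ones.

\section{Preliminaries}

All objects are holomorphic. Juxtaposition of one-forms denotes the symmetric product.

\begin{defn}[\cite{LQZ1}]
A \emph{generalized Frobenius manifold} of charge $d\in\CC$ carries a commutative associative product $\circ$ of vector fields with unity $e$, a metric $\eta$ with $\eta(X\circ Y,Z)=\eta(X,Y\circ Z)$, and a vector field $E$, such that:
\begin{itemize}
\item[(a)] the Levi-Civita connection $\nabla$ of $\eta$ is flat;
\item[(b)] $(\nabla_X\circ)(Y,Z)=(\nabla_Y\circ)(X,Z)$;
\item[(c)] $\Lie_E\circ=\circ$ and $\Lie_E\eta=(2-d)\,\eta$.
\end{itemize}
It is a \emph{Frobenius manifold} if also $\nabla e=0$.
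\end{defn}

Conditions (a) and (b) express the flatness of the connections $\nabla+\hbar\,\circ$. Written in flat coordinates, (b) says that the one-form $\eta(Y\circ Z,\cdot\,)$ is closed for all flat fields $Y,Z$.

From now on the dimension is $2$ and the product is semi-simple. The only result that we quote is the existence of canonical coordinates (\cite[Lecture 3]{Dub}; see \cite{LQWZ} for a non-flat unity). Near a generic point there are coordinates $u_1,u_2$, with coordinate fields $\partial_1,\partial_2$, such that
\begin{equation}\label{canonical}
\partial_i\circ\partial_j=\delta_{ij}\,\partial_i\,,\qquad e=\partial_1+\partial_2\,,\qquad E=u_1\partial_1+u_2\partial_2\,.
\end{equation}
A metric is compatible with this product if and only if it is diagonal. We put
\[
w=u_1-u_2\,,\qquad x=u_1/u_2\,,
\]
and work near a point where $u_1u_2w\neq0$, with fixed branches of all powers.

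\begin{lem}\label{lem:FM}
On a 2-dimensional semi-simple Frobenius manifold of charge $d$ the one-forms
\[
\alpha_+=\dd u_1+\dd u_2\,,\qquad \alpha_-=w^{-d}(\dd u_1-\dd u_2)
\]
are parallel. Unless $d=0$ and $\eta(e,e)\neq0$, the metric is a constant multiple of $\alpha_+\alpha_-$.
\end{lem}

\begin{proof}
Write $\eta=\eta_1\,\dd u_1^2+\eta_2\,\dd u_2^2$. The parallel field $e$ is a Killing field, so $\eta_i$ depends only on $w$, and (c) gives $\eta_i=\lambda_iw^{-d}$ with $\lambda_i$ constant. Since $\eta(e,e)=(\lambda_1+\lambda_2)w^{-d}$ is constant, either $\eta=\lambda_1\alpha_+\alpha_-$ or $d=0$. In both cases $\eta$ has constant coefficients in the coframe $\alpha_\pm$. These forms are closed, so they are differentials of flat coordinates.
\end{proof}

We write $FM(d)$ for the structure (\ref{canonical}) with the metric $\alpha_+\alpha_-$. The exceptional manifolds in the lemma have the same product and connection as $FM(0)$, and hence the same Legendre fields.

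\section{Legendre fields}

\begin{defn}[\cite{SS}]
A generically invertible vector field $\delta$ is a \emph{Legendre field} if
\begin{equation}\label{LF}
X\circ\nabla_Y\delta=Y\circ\nabla_X\delta\qquad\text{for all }X,Y\,.
\end{equation}
It is \emph{homogeneous of degree $\kappa$} if $\Lie_E\delta=\kappa\,\delta$. The \emph{transformed metric} is $\tilde\eta(X,Y)=\eta(\delta\circ X,\delta\circ Y)$.
\end{defn}

Condition (\ref{LF}) is known to be a closedness condition \cite[Section 2.1]{LQZ2}. In the coframe $\alpha_\pm$ it takes the following form.

\begin{lem}\label{lem:closed}
A field $\delta=p\,\partial_1+q\,\partial_2$ on $FM(d)$ satisfies (\ref{LF}) if and only if the one-forms
\begin{equation}\label{omega}
\omega_+=p\,\dd u_1+q\,\dd u_2\,,\qquad \omega_-=w^{-d}(p\,\dd u_1-q\,\dd u_2)
\end{equation}
are closed, that is, if and only if
\begin{equation}\label{PDE}
w\,\partial_2p=w\,\partial_1q=-\tfrac{d}{2}\,(p-q)\,.
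\end{equation}
The transformed metric is $\tilde\eta=\omega_+\omega_-$.
\end{lem}

\begin{proof}
We have $\omega_\pm(X)=\alpha_\pm(\delta\circ X)$, which gives the last claim. As $\alpha_\pm$ is parallel and the terms in $\nabla\circ$ cancel by (b),
\[
\dd\omega_\pm(X,Y)=(\nabla_X\omega_\pm)(Y)-(\nabla_Y\omega_\pm)(X)=\alpha_\pm\bigl(Y\circ\nabla_X\delta-X\circ\nabla_Y\delta\bigr)\,.
\]
This proves the first claim. Finally, $\dd\omega_+=0$ reads $\partial_2p=\partial_1q$, and $\dd\omega_-=0$ reads $w\,(\partial_2p+\partial_1q)=-d\,(p-q)$.
\end{proof}

\section{Classification of 2D homogeneous Legendre fields}

\subsection{Canonical coordinates}\label{sec:can}

Parts (i) and (iii) of the next statement are \cite[Theorem 4.1]{BFKPS}. Part (ii) says which solutions occur.

\begin{thm}\label{thm:main}
Consider a 2-dimensional semi-simple Frobenius manifold of charge $d$. For $\kappa\in\CC$ put
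\[
\td=d-2-2\kappa\,,\qquad a=-\frac d2\,,\qquad b=1-\frac d2-\frac{\td}{2}\,,\qquad c=1-\frac{\td}{2}\,.
\]
\begin{itemize}
\item[(i)] Every Legendre field of degree $\kappa$ has the form
\[
\delta=u_1^{-\td/2}u_2^{d/2}\,f\Bigl(\frac{u_1}{u_2}\Bigr)\,\partial_1+u_2^{-\td/2}u_1^{d/2}\,\hat f\Bigl(\frac{u_2}{u_1}\Bigr)\,\partial_2\,,
\]
where $f$ and $\hat f$ solve the hypergeometric equation
\begin{equation}\label{HG}
x(1-x)\,y''+\bigl(c-(a+b+1)x\bigr)\,y'-ab\,y=0\,.
\end{equation}
\item[(ii)] If $d\neq0$, each non-zero solution $f$ of (\ref{HG}) comes from exactly one such field. If $d=0$, the fields are $C_1u_1^{\kappa+1}\partial_1+C_2u_2^{\kappa+1}\partial_2$ with constants $C_1,C_2\neq0$.
\item[(iii)] The Legendre fields with $\td=1$ are $\delta=\delta^1\partial_1+\delta^2\partial_2$, where
\begin{align*}
\delta^1&=\frac{1}{\sqrt{u_1}}\Bigl\{c_1\bigl(\sqrt{u_1}+\sqrt{u_2}\bigr)^d+c_2\bigl(\sqrt{u_1}-\sqrt{u_2}\bigr)^d\Bigr\}\,,\\
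\delta^2&=\frac{1}{\sqrt{u_2}}\Bigl\{c_1\bigl(\sqrt{u_1}+\sqrt{u_2}\bigr)^d-c_2\bigl(\sqrt{u_1}-\sqrt{u_2}\bigr)^d\Bigr\}\,,
\end{align*}
and $c_1,c_2$ are any constants for which neither component vanishes identically.
\end{itemize}
\end{thm}

\begin{proof}
The field $\delta=p\,\partial_1+q\,\partial_2$ has degree $\kappa$ exactly when $p$ and $q$ are homogeneous functions of degree $\kappa+1=c-1-a$, that is, when
\[
p=u_1^{c-1}u_2^{-a}f(x)\,,\qquad q=u_2^{c-1-a}g(x)\,.
\]
Equating each of the first two members of (\ref{PDE}) to the third gives
\[
-(x-1)(xf'+af)=a\,(f-x^{1-c}g)\,,\qquad (x-1)\,g'=a\,(x^{c-1}f-g)\,.
\]
With $D=(x-1)\frac{\dd}{\dd x}+a$, the Legendre condition is therefore equivalent to
\begin{equation}\label{system}
x^{c}Df=a\,g\,,\qquad x^{1-c}Dg=a\,f\,.
\end{equation}

(i) From (\ref{system}) we get $x^{1-c}D(x^cDf)=a^2f$. This is (\ref{HG}), because $b=a+c$ and
\begin{align*}
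x^{1-c}D(x^cDf)-a^2f&=xD^2f+c\,(x-1)Df-a^2f\\
&=(x-1)\bigl\{x(x-1)f''+\bigl((2a+c+1)x-c\bigr)f'+a(a+c)f\bigr\}\,.
\end{align*}
The claim for $\hat f$ follows, since (\ref{PDE}) is unchanged when $(u_1,p)$ and $(u_2,q)$ are exchanged.

(ii) If $a\neq0$, the first equation in (\ref{system}) defines $g$, and the second is then equivalent to (\ref{HG}). It also shows that $g\not\equiv0$ when $f\not\equiv0$, so $\delta$ is generically invertible. If $a=0$, then (\ref{system}) says that $f$ and $g$ are constant.

(iii) Here $c=\frac12$, so the two operators in (\ref{system}) are equal. Adding and subtracting gives $\sqrt{x}\,D(f\pm g)=\pm a\,(f\pm g)$, that is,
\[
(f\pm g)'=\frac{d}{2\sqrt{x}\,(\sqrt{x}\pm1)}\,(f\pm g)\,.
\]
Hence $f+g=2c_1(\sqrt{x}+1)^d$ and $f-g=2c_2(\sqrt{x}-1)^d$. Substituting into $p=u_1^{-1/2}u_2^{d/2}f$ and $q=u_2^{-1/2}u_2^{d/2}g$ gives the stated formulae.
\end{proof}

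\subsection{Generalized Frobenius manifolds}\label{sec:gfm}

It remains to see that these fields produce generalized Frobenius manifolds of charge $\td$, and that they produce all of them. Both directions come from one calculation.

\begin{lem}\label{lem:rho}
Let $p,q,\rho$ be nowhere vanishing functions such that
\[
\omega_+=p\,\dd u_1+q\,\dd u_2\,,\qquad \omega_-=\rho\,(p\,\dd u_1-q\,\dd u_2)
\]
are closed. Then $\tilde\eta=\omega_+\omega_-$ is a flat metric compatible with the product (\ref{canonical}). It satisfies (b) if and only if $\rho$ depends only on $w$.
\end{lem}

\begin{proof}
The metric $\tilde\eta=\rho\,(p^2\dd u_1^2-q^2\dd u_2^2)$ is diagonal, and primitives of $\omega_\pm$ are flat coordinates for it. The flat frame dual to $\omega_\pm$ is
\[
Y_+=\frac12\Bigl(\frac{\partial_1}{p}+\frac{\partial_2}{q}\Bigr)\,,\qquad Y_-=\frac1{2\rho}\Bigl(\frac{\partial_1}{p}-\frac{\partial_2}{q}\Bigr)\,.
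\]
The functions $p$ and $q$ cancel from the three forms that (b) requires to be closed:
\begin{equation}\label{three}
\tilde\eta(Y_\pm\circ Y_\pm,\cdot\,)=\tfrac14\,\rho^{\pm1}\,\dd w\,,\qquad \tilde\eta(Y_+\circ Y_-,\cdot\,)=\tfrac14\,\dd(u_1+u_2)\,.
\end{equation}
They are closed exactly when $\dd\rho\wedge\dd w=0$.
\end{proof}

Taking $p=q=1$ and $\rho=w^{-d}$ confirms that $FM(d)$ is a Frobenius manifold for every $d\in\CC$. Its unity is flat because $\alpha_+(e)=2$ and $\alpha_-(e)=0$.

\begin{thm}\label{thm:class}
\leavevmode
\begin{itemize}
\item[(i)] A Legendre field $\delta$ of degree $\kappa$ transforms $FM(d)$, where $\delta$ is invertible, into a generalized Frobenius manifold of charge $\td=d-2-2\kappa$.
\item[(ii)] Near a generic point, every 2-dimensional semi-simple generalized Frobenius manifold arises in this way, for some $d\in\CC$ and one of the fields of Theorem \ref{thm:main}.
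\end{itemize}
\end{thm}

\begin{proof}
(i) Lemma \ref{lem:closed}, and Lemma \ref{lem:rho} with $\rho=w^{-d}$, give (a) and (b). The forms $\omega_+$ and $\omega_-$ have degrees $\kappa+2$ and $\kappa+2-d$, whose sum is $2-\td$. This gives (c).

(ii) Let $\tilde\eta$ be the metric and $\td$ the charge. Choose flat coordinates with $\tilde\eta=\dd t^+\dd t^-$. As $\tilde\eta$ is diagonal in $u_1,u_2$ and non-degenerate,
\[
\dd t^+=p\,\dd u_1+q\,\dd u_2\,,\qquad \dd t^-=\rho\,(p\,\dd u_1-q\,\dd u_2)
\]
for nowhere vanishing functions $p,q,\rho$. By Lemma \ref{lem:rho}, $\rho=\rho(w)$. With $E^\pm=E(t^\pm)$, condition (c) reads
\[
\dd E^+\dd t^-+\dd t^+\dd E^-=(2-\td)\,\dd t^+\dd t^-\,.
\]
Thus $E^\pm$ depends only on $t^\pm$, and the two derivatives $k_\pm=\dd E^\pm/\dd t^\pm$ have sum $2-\td$. They are therefore constant, and $\Lie_E\,\dd t^\pm=k_\pm\,\dd t^\pm$. So $p$ and $q$ are homogeneous of degree $k_+-1$, and $\rho$ is homogeneous of degree $k_--k_+$.

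Put $d=k_+-k_-$. Then $\rho=\lambda^2w^{-d}$ for a constant $\lambda\neq0$, and replacing $t^\pm$ by $\lambda^{\pm1}t^\pm$ makes $\rho=w^{-d}$. Now $\dd t^\pm$ are the forms (\ref{omega}). By Lemma \ref{lem:closed}, $\delta=p\,\partial_1+q\,\partial_2$ is a Legendre field on $FM(d)$ with transformed metric $\tilde\eta$. Its degree is $\kappa=k_+-2$, and $d-2-2\kappa=2-k_+-k_-=\td$.
\end{proof}

In particular, the fields of Theorem \ref{thm:main}(iii) give exactly the generalized Frobenius manifolds of charge $1$, which are called \emph{canonical} in \cite{BFKPS}.

The proof also shows how far $d$ and $\delta$ are determined. Two closed forms with product $\tilde\eta$ are unique up to their order and a constant rescaling $(\lambda,\lambda^{-1})$, and the normalization of $\rho$ leaves only $\lambda=\pm1$. Reversing the order replaces $(d;p,q)$ by $(-d;w^{-d}p,-w^{-d}q)$. So, once the $u_i$ are labelled, each structure is obtained from $FM(d)$ and from $FM(-d)$ by fields that are unique up to sign, and in no other way.

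\subsection{Flat coordinates}

The case-by-case description by potentials in \cite[Tables 2 and 3]{BFKPS} can also be read off from Lemma \ref{lem:closed}. The potential $h$ of $\delta$ is defined by $\dd h=\eta(\delta,\cdot\,)=\omega_-$. With $\sigma=u_1+u_2$, the remaining condition $\dd\omega_+=0$ is
\[
h_{\sigma\sigma}=h_{ww}+\frac{d}{w}\,h_w\,.
\]
The form $\omega_-$ has degree $k=1-\frac12(d+\td)$. If $k\neq0$ we may take $h=w^ky(z)$ with $z=\sigma^2/w^2$. Writing $\vartheta=z\frac{\dd}{\dd z}$, we obtain
\[
zy''+\tfrac12\,y'=\Bigl(\vartheta-\frac k2\Bigr)\Bigl(\vartheta+\frac{1-d-k}{2}\Bigr)y\,,
\]
the hypergeometric equation with parameters $\bigl(-\frac k2,\frac{1-d-k}{2};\frac12\bigr)$. The four rows of those tables are the cases $d=1-\frac2N$, $-1$, $3$ and $1$. If $k=0$, then $h=C\log w+y(z)$ and the right-hand side gains the constant $\frac14C(d-1)$. The equation is then of first order in $y'$.

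\section{Examples}

\begin{ex}
Let $\td=1$, and put $r=\sqrt{u_1}+\sqrt{u_2}$ and $s=\sqrt{u_1}-\sqrt{u_2}$, so that $w=rs$. For the fields of Theorem \ref{thm:main}(iii),
\[
\omega_+=2\bigl(c_1r^{d}\,\dd r+c_2s^{d}\,\dd s\bigr)\,,\qquad \omega_-=2\bigl(c_2r^{-d}\,\dd r+c_1s^{-d}\,\dd s\bigr)\,.
\]
Integrating these gives the flat coordinates of every canonical generalized Frobenius manifold in two dimensions.
\end{ex}

\begin{ex}
In the previous example take $d=1$, $c_1^2=\frac12$ and $c_2=0$. With $t^1=r^2/4$ and $t^2=2\log(s/2)$ we have $\omega_+=4c_1\dd t^1$ and $\omega_-=c_1\dd t^2$, so $\tilde\eta=2\,\dd t^1\dd t^2$. By (\ref{three}),
\[
\dd F_{11}=\dd\log w^2\,,\qquad \dd F_{12}=\tfrac12\,\dd(u_1+u_2)\,,\qquad \dd F_{22}=\tfrac1{16}\,\dd(w^2)\,.
\]
Since $w^2=16\,t^1e^{t^2}$ and $u_1+u_2=2(t^1+e^{t^2})$, the prepotential is (\ref{AL}) up to quadratic terms.
\end{ex}

\section{Comments}

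The theorems are those of \cite{BFKPS}, with the same local and semi-simple scope, and several ingredients of the proof are known. The first step of Lemma \ref{lem:closed} is the formula of \cite{SS} for the new flat coordinates, in the form given in \cite{LQZ2}. The system (\ref{PDE}) is equivalent to the system for the Lam\'e coefficients in \cite[Section 4.2]{BFKPS}. Lemma \ref{lem:rho} is a version in canonical coordinates of the functional relation between $F_{11}$ and $F_{22}$ discussed in \cite[Section 6.2]{BFKPS}, where Kito \cite{Kito} is cited for it. Splitting a second-order equation into two first-order ones is the classical factorization method \cite{IH}, and (\ref{system}) is a pair of contiguity relations.

What is contributed here is the use of the two null factors of the metric for the whole argument. They give the Legendre equations without rotation coefficients or their invariance. They lead to a system in which the case $\td=1$ decouples, so its solution is derived without passing through a second-order equation, and $d=0$ needs no separate set-up. They also replace the transformation laws for torsion and curvature, the inversion of Legendre fields and the list of prepotentials by the single formula (\ref{three}). This economy is special to two dimensions, since in higher dimensions a metric is not a product of one-forms.

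\end{document}
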